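\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{hyps}{Hypotheses}
\renewcommand{\thehyps}{\Alph{hyps}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\eps}{\varepsilon}

\title{Sharp thresholds and convergence for reaction-diffusion equations on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the hyperbolic space $\Hn$, a solution of a reaction-diffusion equation may die out or propagate depending on its initial datum. We prove that the transition between these outcomes is sharp for monostable, ignition and bistable reactions, in every dimension and for compactly supported data with no symmetry. This is a particular case of a classification which, when $n\geq3$, covers essentially every $C^1$ reaction, however degenerate its zeros. Each solution selects one of finitely many constant states, which are determined by an ordinary differential equation. It then either converges to this state or approaches the radial ground states lying above it. Along an increasing family of data, the second behaviour occurs only at the finitely many parameters where the selected state jumps. Outside two borderline cases, the threshold solutions converge to a single ground state.
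\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
\partial_t u=\Delta u+f(u),\quad t>0,\ x\in\Hn,
\end{equation}
where $\Hn$ is the hyperbolic space of dimension $n\geq 2$ and curvature $-1$, and $\Delta$ is its Laplace--Beltrami operator. We want to describe all the possible large time behaviours of solutions with compactly supported data, and the way one passes from one behaviour to another.

\subsection{Motivation}

In the Euclidean space, it has been known since Kanel'~\cite{K} and Aronson and Weinberger~\cite{AW} that, for ignition and bistable reactions with positive integral, small data go extinct while large data propagate. On the line, Zlato\v{s}~\cite{Z} proved that a single critical length separates the two regimes. Du and Matano~\cite{DM} extended this to general monotone families, and showed that bounded nonnegative solutions with compactly supported data converge for any reaction. In higher dimensions, sharp thresholds were obtained by Pol\'a\v{c}ik~\cite{P} when $0$ is linearly stable, and by Muratov and Zhong~\cite{MZ} for radially decreasing data. Convergence was proved by Busca, Jendoubi and Pol\'a\v{c}ik~\cite{BJP} for localised solutions when $f'(0)<0$, and by Du and Pol\'a\v{c}ik~\cite{DP} under a nondegeneracy condition on some zeros of $f$.

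The study of \eqref{eq} was initiated by Matano, Punzo and Tesei~\cite{MPT}. Fix an origin $o$, write $|x|=d(o,x)$ and $B_R=\{|x|<R\}$, and set
$$m=n-1,\qquad \lambda_1=\frac{m^2}{4}.$$
The number $\lambda_1$ is the bottom of the spectrum of $-\Delta$, and on radial functions
$$\Delta W=W''+m\coth r\,W'.$$
Curvature therefore opposes propagation by a drift which tends to $m$ at infinity. For KPP reactions, it is shown in~\cite{MPT} that solutions with compactly supported data propagate if $f'(0)>\lambda_1$ and vanish if $f'(0)<\lambda_1$. The case of equality was recently treated by Gonz\'alez, Gonz\'alvez and Quir\'os~\cite{GGQ}, and periodic KPP reactions by Hu~\cite{Hu}. In all these KPP results the outcome is independent of the size of the datum. For bistable reactions, where the size matters, \cite{MPT} gives sufficient conditions for extinction and for propagation. To our knowledge it has remained open whether the transition is sharp and what the intermediate solutions do. Nor do we know of any counterpart on $\Hn$ of the convergence theorems of~\cite{DM,DP}.

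We answer the first question and obtain such a counterpart. A feature specific to $\Hn$ is that only fronts faster than $m$ can invade. This leaves finitely many possible limiting constants, with no need for a nondegeneracy assumption on $f$.

\subsection{Assumptions}

\begin{hyps}\label{hyp}
\begin{itemize}
\item[$(1)$] $f\in C^1([0,1])$ and $f(0)=f(1)=0$.
\item[$(2)$] If $f'(0)=\lambda_1$, then $f'$ is H\"older continuous near $0$.
\item[$(3)$] If $n=2$, then $V''+V'+f(V)=0$ has no decreasing solution on $\R$ such that $0\leq V(+\infty)<V(-\infty)<1$.
\end{itemize}
\end{hyps}

We extend $f$ to a $C^1$ function on $\R$ with $L:=\sup|f'|<+\infty$. The initial datum is measurable and satisfies, for some $R_0>0$,
\begin{equation}\label{init}
0\leq u_0\leq 1,\qquad u_0\not\equiv0,\qquad \operatorname{supp}u_0\subset B_{R_0}.
\end{equation}
By an \emph{increasing family} we mean a family $(u_{0,\sigma})_{\sigma>0}$ of such data, with $R_0$ depending on $\sigma$, which is continuous in $L^1(\Hn)$ and satisfies $u_{0,\sigma}\leq u_{0,\sigma'}$ and $u_{0,\sigma}\not\equiv u_{0,\sigma'}$ whenever $\sigma<\sigma'$. The corresponding solutions are denoted by $u_\sigma$.

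\begin{Rk}
The condition $f(1)=0$ is only a normalisation. Any bounded nonnegative solution can be brought to this setting by modifying $f$ above its range and rescaling. Thus, when $n\geq3$, the only assumption besides $f(0)=0$ is one of regularity. Our proof uses $(3)$ when $n=2$, and we do not know whether it can be removed.
\end{Rk}

\begin{Def}\label{def:adm}
A zero $\gamma\in(0,1]$ of $f$ is \textbf{admissible} if there is a function $V$ such that
$$V''+mV'+f(V)=0\ \mbox{ and }\ V'<0\ \mbox{ in }(-\infty,0],\qquad V(-\infty)=\gamma,\quad V(0)=0.$$
The state $0$ is admissible if $f'(0)\leq\lambda_1$. The set of admissible states is denoted by $\Gamma$.

A \textbf{ground state based on} $\gamma\in\Gamma$ is a steady state $\varphi$ of \eqref{eq} such that $\gamma<\varphi\leq1$ and $\varphi-\gamma=O(e^{-m|x|/2})$.
\end{Def}

We will see that each ground state is radially decreasing about some point, called its centre.

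\subsection{Main results}

Let $\omega(u)$ be the set of limit points of $u(t,\cdot)$ in $C^2_{loc}(\Hn)$ as $t\to+\infty$. By parabolic estimates it is nonempty and compact.

\begin{Def}
We say that $u$ \textbf{vanishes} if $u(t,\cdot)\to0$ uniformly, that it \textbf{spreads} if $u(t,\cdot)\to1$ locally uniformly, and that it is \textbf{grounded on} $\gamma$ if $\omega(u)$ consists of ground states based on $\gamma$.
\end{Def}

We begin with the three classical types of reaction. Either $f>0$ in $(0,1)$ (monostable), or there is $\theta\in(0,1)$ such that $f>0$ in $(\theta,1)$, while in $(0,\theta)$ one has $f=0$ (ignition) or $f<0$ (bistable). In each case there is a least real number $c^*$ for which $V''+c^*V'+f(V)=0$ has a decreasing solution connecting $1$ to $0$; see~\cite{AW,BN,FM}.

\begin{Th}\label{th:classical}
Let $n\geq2$, and let $f$ be of one of these three types and satisfy parts $(1)$ and $(2)$ of Hypotheses~\ref{hyp}.
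\begin{enumerate}[$(i)$]
\item If $f'(0)>\lambda_1$, every solution of \eqref{eq}--\eqref{init} spreads.
\item If $f'(0)\leq\lambda_1$ and $c^*>n-1$, some solutions spread and others vanish. For each increasing family there is $\sigma_*\in[0,+\infty]$ such that $u_\sigma$ vanishes for $\sigma<\sigma_*$ and spreads for $\sigma>\sigma_*$. If $0<\sigma_*<+\infty$, then $u_{\sigma_*}$ is grounded on $0$, and if moreover $f'(0)<\lambda_1$ it converges uniformly to a single ground state.
\item If $c^*\leq n-1$, every solution of \eqref{eq}--\eqref{init} vanishes.
\end{enumerate}
\end{Th}

The main statement here is $(ii)$; the other two complete the picture drawn in~\cite{MPT,GGQ}. Note that $(ii)$ includes degenerate reactions, as well as monostable ones with $f'(0)>0$, for which there is no threshold in the Euclidean space. Theorem~\ref{th:classical} follows from the next three results, in which nothing is assumed on the shape of $f$.

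\begin{Th}\label{th:dyn}
Under Hypotheses~\ref{hyp}, the set $\Gamma$ is finite. For each $u_0$ as in \eqref{init} there is $\gamma(u_0)\in\Gamma$ such that one of the following holds:
\begin{enumerate}[$(i)$]
\item $u(t,\cdot)\to\gamma(u_0)$ locally uniformly (uniformly if $\gamma(u_0)=0$);
\item $u$ is grounded on $\gamma(u_0)$, and the centres of the elements of $\omega(u)$ lie in the convex hull of $\operatorname{supp}u_0$.
\end{enumerate}
Conversely, every element of $\Gamma$ is the limit of some solution of \eqref{eq}--\eqref{init}.
\end{Th}

Thus $\Gamma$ is exactly the set of constants which can be observed in large time. The second alternative turns out to be exceptional.

\begin{Th}\label{th:sharp}
Under Hypotheses~\ref{hyp}, for each increasing family there are an integer $0\leq k\leq\#\Gamma-1$, parameters $0=\sigma_0<\sigma_1<\dots<\sigma_k<\sigma_{k+1}=+\infty$ and admissible states $\gamma_0<\dots<\gamma_k$ such that:
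\begin{enumerate}[$(i)$]
\item $u_\sigma(t,\cdot)\to\gamma_j$ locally uniformly if $\sigma_j<\sigma<\sigma_{j+1}$, for $0\leq j\leq k$;
\item $u_{\sigma_j}$ is grounded on $\gamma_{j-1}$, for $1\leq j\leq k$.
\end{enumerate}
\end{Th}

Ground states are never isolated, because of the isometries, and we make no assumption on the structure of the set of their profiles. A grounded solution might therefore wander among them. Our last result rules this out.

\begin{Th}\label{th:conv}
Under Hypotheses~\ref{hyp}, let the solution of \eqref{eq}--\eqref{init} be grounded on $\gamma$. Assume that either $\gamma=0$ and $f'(0)\neq\lambda_1$, or $\gamma>0$ and $f'(\gamma)\neq0$. Then $u(t,\cdot)$ converges locally uniformly to a single ground state (uniformly if $\gamma=0$).
\end{Th}

In the two cases left aside, Theorems~\ref{th:dyn} and~\ref{th:sharp} still apply, but we do not prove that $\omega(u)$ is a singleton. This concerns at most $\#\Gamma-1$ members of any increasing family.

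\bigskip
\textbf{\underline{Organisation of the paper}}
\bigskip

Section~\ref{sec:stat} is devoted to admissible states and ground states. In Section~\ref{sec:large} we identify the state selected by a solution, derive exponential estimates, and prove the alternative of Theorem~\ref{th:dyn}. The proofs of Theorems~\ref{th:dyn} and~\ref{th:sharp} are completed in Section~\ref{sec:sharp}, where Theorem~\ref{th:classical} is also deduced. Theorem~\ref{th:conv} is proved in Section~\ref{sec:conv}. Three auxiliary lemmas are gathered in Appendix~\ref{app}. Throughout, $\|\cdot\|$ is the $L^2$ norm, and sub- and supersolutions are understood in the weak sense.

\section{Admissible states and ground states}\label{sec:stat}

\subsection{The admissible states}

We use the phase plane, as in~\cite{AW,FM}. Through the relation $y(V)=(V')^2$, decreasing solutions of $V''+cV'+f(V)=0$ correspond to positive solutions of
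\begin{equation}\label{phase}
y'(s)=2c\sqrt{y^+(s)}-2f(s).
\end{equation}
For $c>0$ the right-hand side is nondecreasing in $y$. Hence the distance between two solutions does not increase as $s$ decreases, and a comparison principle holds in that direction: if $Y'\leq 2c\sqrt{Y^+}-2f$ and $Y(b)\geq y(b)$, then $Y\geq y$ to the left of $b$, and likewise with all inequalities reversed. In particular there is a unique solution $y_{b,c}$ on $[0,b]$ with $y_{b,c}(b)=0$, and it depends continuously on $(b,c)$.

A positive zero $\gamma$ of $f$ is admissible if and only if $y_{\gamma,m}>0$ in $[0,\gamma)$. Moreover, since $y'<0$ wherever $y\leq0<f$,
\begin{equation}\label{pos}
f>0\mbox{ in }[a,b)\quad\Longrightarrow\quad y_{b,c}>0\mbox{ in }[a,b).
\end{equation}

\begin{Prop}\label{prop:finite}
There is $\delta_0>0$ such that every positive $\gamma\in\Gamma$ satisfies $f'(\gamma)\leq0$, $\gamma>\delta_0$ and $f>0$ in $[\gamma-\delta_0,\gamma)$. In particular $\Gamma$ is finite.
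\end{Prop}

\begin{proof}
There is no $a\in[0,\gamma)$ such that $f(s)\leq\lambda_1(s-a)$ in $[a,\gamma]$. Otherwise, comparison with $Y=\lambda_1(s-a)^2$ would give $y_{\gamma,m}(a)\leq0$. This excludes $f'(\gamma)>0$, since $f$ would then be negative just below $\gamma$.

Choose $\delta_0$ so that $f'$ oscillates by at most $\lambda_1$ on subintervals of $[0,1]$ of length $\delta_0$. Then $f'\leq\lambda_1$ in $[\gamma-\delta_0,\gamma]\cap[0,1]$, so no point $a<\gamma$ of this interval satisfies $f(a)\leq0$. As $f(0)=0$, the proposition follows.
\end{proof}

\begin{Lemma}\label{lem:sub}
Let $\gamma\in\Gamma$ be positive. There are $\eta>0$ and $b_0\in(\gamma-\delta_0,\gamma)$ such that, for each $b\in[b_0,\gamma)$, there is $R_b$ with the following property:
$$u(t_0,\cdot)\geq b\mbox{ in }B_{R_b}\quad\Longrightarrow\quad u(t,\cdot)\geq b\mbox{ in }B_{\eta(t-t_0)}\mbox{ for all }t>t_0.$$
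If $f'(0)>\lambda_1$, the same implication holds for all small $b>0$, with $\eta$ and $R_b$ independent of $b$.
\end{Lemma}

\begin{proof}
Let $V$ solve $V''+cV'+f(V)=0$ with $V(0)=b$ and $V'(0)=0$. In the first case, fix $c>m$ close to $m$. By \eqref{pos} and continuous dependence, $y_{b,c}>0$ in $[0,b)$ for all $b<\gamma$ close to $\gamma$. Hence $V$ decreases to $0$ at some finite point $z_b$. In the second case, fix $c\in(m,2\sqrt{f'(0)})$. As $b\to0$, $V/b$ converges to an oscillating solution of the linearised equation, so the same is true with $z_b$ bounded.

Extend $V$ by $b$ for $z<0$ and by $0$ for $z>z_b$. Let $\eta=(c-m)/2$, and take $R$ such that $m\coth R\leq c-\eta$. Since $f(b)>0$ and $V'\leq0$, the function $V(|x|-R-\eta(t-t_0))$ is a subsolution of \eqref{eq}. We conclude with $R_b=R+z_b$.
\end{proof}

\subsection{The ground states}

Given a unit speed geodesic which passes through $o$ at parameter $0$, let $P_s$ be the totally geodesic hyperplane orthogonal to it at parameter $s$. Let $H_s$ be the open half-space beyond $P_s$, and $\iota_s$ the reflection in $P_s$. We call $(P_s)_{s\in\R}$ a \emph{pencil}. Its leaves foliate $\Hn$, and every hyperplane belongs to some pencil. Moreover $H_s\subset\{|x|>s\}$, and $\iota_s\circ\iota_{s'}$ is a translation of length $2|s-s'|$ along the geodesic.

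\begin{Prop}\label{prop:gs}
Let $\varphi$ be a ground state based on $\gamma\in\Gamma$.
\begin{enumerate}[$(i)$]
\item $\varphi$ is radial about some point, with a negative radial derivative away from that point.
\item If $\tilde\varphi\geq\varphi$ is a ground state based on $\gamma$, then $\tilde\varphi\equiv\varphi$.
\item The first Dirichlet eigenvalue of $-\Delta-f'(\varphi)$ in $B_R$ is negative for large $R$.
\end{enumerate}
\end{Prop}

Statement $(i)$ is proved by moving planes, which were used on $\Hn$ in~\cite{KP,MS}. The sliding argument for $(ii)$ is that of Bouhours and Giletti~\cite{BG}.

\begin{proof}
Let $R$ be given by Lemma~\ref{lem:mp}.

$(i)$ Fix a pencil and let $w_s=\varphi\circ\iota_s-\varphi$. For large $s$, Lemma~\ref{lem:mp} gives $w_s\geq0$ in $H_s$. As $w_s(\iota_so)>0$, we get $w_s>0$ in $H_s$. For very negative $s$, we have $o\in H_s$ and $w_s(o)<0$. Hence
$$s_*=\inf\{s\ |\ w_{s'}>0\mbox{ in }H_{s'}\mbox{ for all }s'\geq s\}$$
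is finite, and $w_{s_*}\geq0$ in $H_{s_*}$. Suppose that $w_{s_*}\not\equiv0$. By the strong maximum principle and Hopf's lemma, $w_s\geq0$ in $H_s\cap\overline{B_R}$ for $s$ close to $s_*$. Lemma~\ref{lem:mp} extends this to $H_s$, and then $w_s>0$ in $H_s$. This contradicts the definition of $s_*$.

So $\varphi$ is symmetric in $P_{s_*}$. By Hopf's lemma it has no critical point on $P_s$ for $s>s_*$, and by symmetry none outside $P_{s_*}$. Consequently every hyperplane through a maximum point is a plane of symmetry and contains all the critical points. This proves $(i)$.

$(ii)$ Otherwise $\tilde\varphi>\varphi$, so that $\max\tilde\varphi>\max\varphi$. Let $(\tau_s)_{s\in\R}$ be the translations along a geodesic. The set of $s$ such that $\tilde\varphi\circ\tau_s\geq\varphi$ is closed and contains $0$. For any such $s$ the inequality is strict, because the maxima differ. It therefore persists on $\overline{B_R}$ for nearby $s$, and then everywhere by Lemma~\ref{lem:mp}. The set is thus the whole of $\R$, which is absurd since $\tilde\varphi\circ\tau_s\to\gamma$ as $s\to+\infty$.

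$(iii)$ Let $r$ be the distance to the centre and $p=-\varphi'(r)$. Then
\begin{equation}\label{peq}
p''+m\coth r\,p'+f'(\varphi)p=\frac{m\,p}{\sinh^2r},
\end{equation}
and $p=O(e^{-mr/2})$ by interior estimates. Let $\chi$ equal $1$ for $r\leq\rho$, equal $0$ for $r\geq2\rho$, and be affine in $r$ in between. Then
$$\int|\nabla(\chi p)|^2-f'(\varphi)(\chi p)^2=\int p^2|\nabla\chi|^2-m\int\frac{\chi^2p^2}{\sinh^2r}.$$
The first term on the right is $O(1/\rho)$, so the whole expression is negative for large $\rho$.
\end{proof}

\section{Large time behaviour: selection of an admissible state}\label{sec:large}

In this section $u$ solves \eqref{eq}--\eqref{init}. Comparison with an explicit supersolution gives
\begin{equation}\label{crude}
u(t,x)\leq e^{(k^2+L)t-k(|x|-R_0)}\quad\mbox{for all }k>0.
\end{equation}
We also use the classical reflection argument of Jones~\cite{J}. If $H$ is an open half-space disjoint from $\operatorname{supp}u_0$ and $\iota$ is the reflection in $\partial H$, then by the maximum principle
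\begin{equation}\label{refl}
u(t,x)\leq u(t,\iota x)\quad\mbox{for all }t>0,\ x\in H.
\end{equation}
If $|x'|\geq|x|+2R_0$, the half-space of points closer to $x'$ than to $x$ does not meet $B_{R_0}$. Hence $u(t,x')\leq u(t,x)$. Define
$$\beta=\lim_{R\to+\infty}\ \sup\{u(t,x)\ |\ t\geq0,\ |x|\geq R\}.$$
Then we have the two following facts:
\begin{align}
&\forall\eps>0,\ \exists R_\eps\geq R_0,\quad u\leq\beta+\eps\ \mbox{ in }[0,+\infty)\times\{|x|\geq R_\eps\};\label{up}\\
&\forall b<\beta,\ \forall R>0,\ \exists t>0,\quad u(t,\cdot)\geq b\ \mbox{ in }B_R.\label{down}
\end{align}

\subsection{The selected state}

\begin{Prop}\label{prop:select}
The number $\beta$ is admissible, and $\liminf_{t\to+\infty}u(t,\cdot)\geq\beta$ locally uniformly.
\end{Prop}

\begin{proof}
If $f'(0)>\lambda_1$, then Lemma~\ref{lem:sub} and the positivity of $u(1,\cdot)$ give $\beta>0$. This settles the case $\beta=0$, and we assume from now on that $\beta>0$.

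Call a \emph{barrier} a continuous nonincreasing function $W\geq0$ on some $[R_\eps,+\infty)$ such that $W(R_\eps)\geq\beta+\eps$, $W(+\infty)<\beta$, and $W(|x|)$ is a supersolution. By \eqref{up}, a barrier would lie above $u$ at all times, contradicting the definition of $\beta$. So there is no barrier. Note that for a nonincreasing $W$ to be a supersolution, it is enough that $W''+mW'+f(W)\leq0$.

\begin{claim}\label{cl1}
We have $f(\beta)=0$, $f'(\beta)\leq0$, and $f>0$ just below $\beta$.
\end{claim}

Suppose that $f(\beta)>0$, and take $b<\beta$ with $f>0$ in $[b,\beta]$. By approximation of the spatially constant solution, there are $T,\rho,\eps>0$ such that the solution starting from $b\mathbf 1_{B_\rho}$ exceeds $\beta+\eps$ at $(T,o)$. By \eqref{down} and the homogeneity of $\Hn$, $u$ then exceeds $\beta+\eps$ at arbitrarily distant points. This contradicts \eqref{up}.

Next, there are no $a\in[0,\beta)$ and $\eps>0$ such that $f(s)\leq\lambda_1(s-a)$ in $[a,\beta+\eps]$, since $a+(\beta+\eps-a)e^{-m(r-R_\eps)/2}$ would be a barrier. This excludes $f(\beta)<0$. It also excludes $f(\beta)=0<f'(\beta)$: take $a$ with $f\leq0$ in $[a,\beta]$, and then $\eps$ small. Finally $f'\leq\lambda_1$ near $\beta$, so no $a<\beta$ close to $\beta$ satisfies $f(a)\leq0$. Claim~\ref{cl1} is proved.

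\begin{claim}\label{cl2}
The function $y=y_{\beta,m}$ is positive in $[0,\beta)$.
\end{claim}

By \eqref{pos}, $y>0$ just below $\beta$. Assume that it has a largest zero $a\in[0,\beta)$. Then $f(a)=-y'(a)/2\leq0$. Let $V$ solve $V'=-\sqrt{y(V)}$ and decrease from $\beta$ to $a$. If it reaches $a$ at a finite point, extend it by $a$. In both cases $V\in C^1(\R)$ and $V''+mV'+f(V)\leq0$. This is not yet a barrier, because $V<\beta$.

\emph{The case $n\geq3$.} We raise $V$ above $\beta$, and compensate for this with the excess drift $m(\coth r-1)$. Choose $\eps>0$ such that $f(s)\leq\frac34(s-\beta)$ in $[\beta,\beta+2\eps]$. For large $\rho$, set
$$W(r)=\beta+2\eps e^{3R_\eps/2}\big(e^{-3r/2}-e^{-3\rho/2}\big),\qquad R_\eps\leq r\leq\rho.$$
Then $W(R_\eps)\geq\beta+\eps$. Since $m\geq2$, we have $W''+mW'\leq-\frac34(W-\beta)\leq-f(W)$. Moreover $W(\rho)=\beta$, and $\delta:=-W'(\rho)$ is positive and $O(e^{-3\rho/2})$.

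Continue $W$ beyond $\rho$, in a $C^1$ way, as a solution of $W''+m\coth r\,W'+f(W)=0$. Put $p=-W'$ and $a_1=(a+\beta)/2$. Consider the maximal interval starting at $\rho$ on which $W>a_1$ and $p>\sqrt{y(W)}$. It is bounded, because the second inequality forces $W$ down to $a_1$ within a finite distance. On this interval, \eqref{phase} and the inequality $\coth r-1\geq2e^{-2r}$ give
$$\frac{d}{dr}\Big[e^{mr}\big(p^2-y(W)\big)\Big]=-me^{mr}\Big[\big(p-\sqrt{y(W)}\big)^2+2(\coth r-1)p^2\Big]\leq-4me^{(m-2)\rho}\sqrt{y(W)}\,p.$$
Integrating, we obtain
$$4m\int_{W(r)}^\beta\sqrt{y(s)}\,ds\leq\delta^2e^{2\rho}=O(e^{-\rho}).$$
For large $\rho$, the interval therefore ends at a point where $W\in(a_1,\beta)$ and $p=\sqrt{y(W)}$. From that point on we continue $W$, again in a $C^1$ way, by a translate of $V$. This produces a barrier, which is a contradiction.

\emph{The case $n=2$.} Suppose first that $f(a)<0$. Then $a>0$, and $y<0$ just below $a$. The solution $\tilde y$ of \eqref{phase} with $c=m$ and $\tilde y(\beta)=\delta>0$ satisfies $y\leq\tilde y\leq y+\delta$ in $[0,\beta]$. For small $\delta$ it has a largest zero $\tilde a\in(0,a]$, and it is positive in $(\tilde a,\beta+\eps]$ for some $\eps>0$. The associated profile, built in the same way as $V$, is a barrier after a translation.

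Hence $f(a)=0$. Then $V$ is a decreasing solution on the whole line, and $\beta=1$ by part $(3)$ of Hypotheses~\ref{hyp}. As a positive solution of a linear equation with bounded coefficients, $V$ decays at most exponentially, by Harnack's inequality. Since $\sup u(1,\cdot)<1$, it follows from \eqref{crude} that $u(1,x)\leq V(|x|-R)$ for large $R$. The right-hand side is a supersolution on $\Hn$, so $\beta\leq a$. This contradiction proves Claim~\ref{cl2}.

Thus $\beta\in\Gamma$. The lower bound follows from \eqref{down} and Lemma~\ref{lem:sub}.
\end{proof}

From now on we write $\gamma=\gamma(u_0)$ for $\beta$. By its definition, $\gamma(u_0)$ is nondecreasing with respect to $u_0$.

\subsection{Exponential estimates}

The upper bounds below are hyperbolic versions of the time-uniform estimates obtained in~\cite{BG} for an equation with constant advection.

\begin{Prop}\label{prop:exp}
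For all $t\geq0$ and $x\in\Hn$,
\begin{equation}\label{exp1}
u(t,x)\leq\gamma+Ce^{-\mu|x|},
\end{equation}
where $\mu=m/2$ if $f'(\gamma)=\lambda_1$, and $\mu>m/2$ otherwise. If $\gamma>0$ and $f'(\gamma)<0$, there is also $\kappa>0$ such that, with $\eta$ as in Lemma~\ref{lem:sub},
\begin{equation}\label{exp2}
u(t,x)\geq\gamma-Ce^{-\kappa(\eta t-|x|)}.
\end{equation}
\end{Prop}

\begin{proof}
If $f'(\gamma)=\lambda_1$, we use \eqref{up} to compare $u$ with $\gamma+\eps\Psi(|x|-R)$ outside $B_R$, where $\Psi$ is given in Lemma~\ref{lem:super} and $R=R_{\eps/2}$. Otherwise $f'(\gamma)<\lambda_1$. We then choose $\mu\in(m/2,m)$ with $\mu(m-\mu)>f'(\gamma)$, and use the supersolution $\gamma+\eps e^{-\mu(|x|-R_\eps)}$ for small $\eps$.

For \eqref{exp2}, take $b\in[b_0,\gamma)$ and $\kappa_0>0$ such that $f(s)\geq\kappa_0(\gamma-s)$ in $[b,\gamma]$. By \eqref{down} and Lemma~\ref{lem:sub}, $u\geq b$ in some cone $\{|x|\leq\eta(t-t_0)\}$. For $\kappa\leq1$ we have $\Delta\cosh(\kappa|x|)\leq(\kappa^2+m\kappa)\cosh(\kappa|x|)$. So for small $\kappa$ the function
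$$D=2e^{-\kappa\eta(t-t_0)}\cosh(\kappa|x|)$$
satisfies $\partial_tD\geq\Delta D-\kappa_0D$, and $D\geq1$ on the boundary of the cone. Hence $\gamma-u\leq D$ in the cone. Outside it, \eqref{exp2} holds as soon as $C$ is large.
\end{proof}

Every $\varphi\in\omega(u)$ thus satisfies $\gamma\leq\varphi\leq\gamma+Ce^{-\mu|x|}$. If $\varphi$ is a steady state, it is either $\gamma$ or a ground state. In the latter case its centre lies in the convex hull of $\operatorname{supp}u_0$. Indeed, otherwise we could apply \eqref{refl} in a half-space containing the centre, contradicting Proposition~\ref{prop:gs}$(i)$.

Let $\Phi$ be as in Lemma~\ref{lem:super}, so that $e^{-mr/2}=o(\Phi(r))$. If $\gamma\in\omega(u)$, then \eqref{exp1} shows that, for any small $\eps$, the inequality $u\leq\gamma+\eps\Phi(|x|)$ holds at some time. By that lemma it holds at all later times. Therefore
\begin{equation}\label{stab}
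\gamma\in\omega(u)\quad\Longrightarrow\quad\omega(u)=\{\gamma\}.
\end{equation}

\subsection{Approach to the steady states}

Together with \eqref{exp1} and \eqref{stab}, the next proposition gives the alternative of Theorem~\ref{th:dyn}.

\begin{Prop}\label{prop:quasi}
The set $\omega(u)$ consists of steady states.
\end{Prop}

\begin{proof}
Set
$$g(s)=f(\gamma+s),\qquad G(s)=\int_0^sg,\qquad E(v)=\int_{\Hn}\Big(\frac12|\nabla v|^2-G(v)\Big).$$
If $\gamma=0$, then \eqref{crude} and interior estimates justify the identity $\frac{d}{dt}E(u)=-\|\partial_tu\|^2$. By \eqref{holder}, $G(s)\leq\frac{\lambda_1}2s^2+Ks^{2+\alpha}$. The Poincar\'e inequality and \eqref{exp1} then give $E(u)\geq-K\int u^{2+\alpha}\geq-C$. Hence $\int_1^{+\infty}\|\partial_tu\|^2dt<+\infty$, and the conclusion follows.

Now let $\gamma>0$, so that $\mu>m/2$. The energy of $u-\gamma$ is infinite, and we argue on the limit set instead, in the spirit of the theory of chain recurrence. Let $w$ be any limit of $u(t_k+\cdot,\cdot)$ with $t_k\to+\infty$. Then $w-\gamma$ and its derivatives are $O(e^{-\mu|x|})$, uniformly in time and in the choice of $w$. So $\mathcal E(\varphi):=E(\varphi-\gamma)$ is continuous on $\omega(u)$, and
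\begin{equation}\label{diss}
\frac{d}{dt}\mathcal E(w(t))=-\|\partial_tw\|^2.
\end{equation}

\begin{claim}\label{cl3}
The energies of the steady states in $\omega(u)$ form a Lebesgue null set.
\end{claim}

The centres of the ground states in $\omega(u)$ lie in $B_{R_0}$, so their radial profiles satisfy a common bound $\varphi-\gamma\leq Ce^{-\mu r}$. For a fixed large $\rho$, Lemma~\ref{lem:match} applies to the difference of two such profiles. Since $\varphi-\gamma$ is a critical point of $E$, we get
$$|\mathcal E(\tilde\varphi)-\mathcal E(\varphi)|\leq C\|\tilde\varphi-\varphi\|_{H^1}^2\leq C|\tilde\varphi(\rho)-\varphi(\rho)|^2.$$
Sort the profiles according to which of $N$ equal subintervals of $[0,1]$ contains $\varphi(\rho)$. This covers their energies by $N$ sets of diameter at most $C/N^2$, which proves the claim.

By Tietze's theorem, extend $\mathcal E$ continuously to the compact set $\omega(u)\cup\{u(t)\,|\,t\geq1\}$, and let $e(t)=\mathcal E(u(t))$. Whenever $u(t_k+\cdot)\to w$, we have $e(t_k+\cdot)\to\mathcal E(w(\cdot))$ locally uniformly. Suppose that $\liminf e<\ell<\ell'<\limsup e$. There are intervals $[t_k,t_k']$, with $t_k\to+\infty$, on which $e\geq\ell$ and such that $e(t_k)=\ell$ and $e(t_k')=\ell'$. By \eqref{diss}, $t_k'-t_k\to+\infty$. A limit $w$ of $u(t_k+\cdot)$ therefore has energy $\ell$ for all $t\geq0$, so $w(0)$ is a steady state of energy $\ell$. As $\ell$ is arbitrary in an interval, this contradicts Claim~\ref{cl3}.

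Thus $e(t)$ converges, $\mathcal E$ is constant on $\omega(u)$, and \eqref{diss} concludes the proof.
\end{proof}

\section{Sharpness of the thresholds}\label{sec:sharp}

\subsection{Separation of ordered solutions}

\begin{Prop}\label{prop:sep}
Let $u_0\leq\tilde u_0$ be two distinct data as in \eqref{init}. If $\gamma(u_0)=\gamma(\tilde u_0)=\gamma$, then $u(t,\cdot)\to\gamma$ locally uniformly.
\end{Prop}

\begin{proof}
Otherwise $u$ is grounded on $\gamma$, and so is the larger solution $\tilde u$. By Proposition~\ref{prop:gs}$(ii)$, the positive function $z=\tilde u-u$ then tends to $0$ locally uniformly. We show that this is incompatible with linear instability, a mechanism also used in~\cite{P}.

Let $t_k$ be a maximum point of $z(\cdot,o)$ in $[k,+\infty)$. Along a subsequence, $u(t_k+\cdot,\cdot)$ converges to a ground state $\varphi$. We have $\partial_tz=\Delta z+cz$, where $|c|\leq L$ and $c(t_k+\cdot,\cdot)\to f'(\varphi)$ locally uniformly. By Proposition~\ref{prop:gs}$(iii)$, there are $R,\kappa>0$ and a function $0<\zeta\leq1$ in $B_R$, vanishing on $\partial B_R$, such that $\Delta\zeta+f'(\varphi)\zeta=2\kappa\zeta$.

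Harnack's inequality gives $z(t_k+1,\cdot)\geq c_0z(t_k,o)$ in $B_R$, with $c_0>0$ independent of $k$. For any fixed $T$ and all large $k$, comparison then yields
$$z(t_k,o)\geq z(t_k+1+T,o)\geq c_0e^{\kappa T}\zeta(o)\,z(t_k,o).$$
This is impossible if $T$ is large.
\end{proof}

We can now finish the proof of Theorem~\ref{th:dyn} by showing that each $\gamma\in\Gamma$ is attained. If $\gamma>0$, take $u_0=\gamma\mathbf 1_{B_R}$ with $R\geq R_{b_0}$. Then $u\leq\gamma$, and $\gamma(u_0)$ is a zero of $f$ in $[b_0,\gamma]$ by Lemma~\ref{lem:sub}. So $\gamma(u_0)=\gamma$ and $u\to\gamma$. If $\gamma=0$, take two distinct ordered data below $\eps\Phi(|x|)$. Both select $0$ by Lemma~\ref{lem:super}, and the smaller one vanishes by Proposition~\ref{prop:sep}.

\subsection{Thresholds in an increasing family}

We turn to Theorem~\ref{th:sharp}. The function $\gamma(\sigma):=\gamma(u_{0,\sigma})$ is nondecreasing and takes finitely many values. For each $T>0$, the map $\sigma\mapsto u_\sigma(T,\cdot)$ is continuous in $L^\infty$, because the heat kernel at time $T$ is bounded.

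\begin{claim}\label{cl4}
The function $\sigma\mapsto\gamma(\sigma)$ is left continuous. It is also right continuous at each $\sigma$ such that $u_\sigma$ converges to $\gamma(\sigma)$.
\end{claim}

Write $\gamma=\gamma(\sigma)$. Left continuity is obvious if $\gamma=0$. If $\gamma>0$, then $u_\sigma(T,\cdot)>b_0$ on the closure of $B_{R_{b_0}}$ for some $T$, and the same holds for nearby $\sigma'$. By Lemma~\ref{lem:sub}, $\gamma(\sigma')\geq b_0$. Since $f$ has no zero in $[b_0,\gamma)$, we get $\gamma(\sigma')\geq\gamma$.

Now assume that $u_\sigma\to\gamma$, and let $\eps$ be small. As in the proof of \eqref{stab}, we have $u_\sigma(T,x)\leq\gamma+\frac\eps2\Phi(|x|)$ for some $T$. By continuity in $\sigma$, and by \eqref{crude} for large $|x|$, we get $u_{\sigma'}(T,x)\leq\gamma+\eps\Phi(|x|)$ for $\sigma'$ close to $\sigma$. This bound persists for $t\geq T$, so $\gamma(\sigma')\leq\gamma$. The claim is proved.

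Let $\sigma_1<\dots<\sigma_k$ be the jump points of $\gamma(\cdot)$, and $\gamma_0<\dots<\gamma_k$ its values. If $\sigma$ is not a jump point, then some larger parameter selects the same state, and $u_\sigma\to\gamma(\sigma)$ by Proposition~\ref{prop:sep}. At a jump point, Claim~\ref{cl4} shows that $\gamma(\sigma_j)=\gamma_{j-1}$ and that $u_{\sigma_j}$ does not converge to this constant. It is therefore grounded on $\gamma_{j-1}$. Theorem~\ref{th:sharp} is proved.\qed

\subsection{The classical reactions}

Let $f$ be as in Theorem~\ref{th:classical}. If a solution of \eqref{phase} with $c=m$ vanishes at $b$ and is positive in $(a,b)$, then $\int_a^bf>0$. But for any zero $b<1$ of $f$ we have $f\leq0$ in $[0,b]$. Hence part $(3)$ of Hypotheses~\ref{hyp} holds, and $\Gamma\subset\{0,1\}$.

Let $Y$ be the solution of \eqref{phase} associated with the front of speed $c^*$. It is positive in $(0,1)$ and vanishes at $0$ and $1$. If $c^*\leq m$, then $y_{1,m}\leq Y$ by comparison, so $1\notin\Gamma$. If $c^*>m$, then $y_{1,m}\geq Y$. In this case $y_{1,m}(0)>0$, since otherwise there would be a front of speed $m<c^*$.

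By Theorem~\ref{th:dyn}, $\Gamma$ is nonempty. It therefore equals $\{1\}$, $\{0,1\}$ and $\{0\}$ in cases $(i)$, $(ii)$ and $(iii)$ respectively. No ground state is based on $1$, and in case $(iii)$ grounding is excluded by Proposition~\ref{prop:sep}, because every datum lies below a different one. Theorem~\ref{th:classical} now follows from Theorems~\ref{th:dyn}, \ref{th:sharp} and~\ref{th:conv}.\qed

\section{Convergence to a single ground state}\label{sec:conv}

Under the assumptions of Theorem~\ref{th:conv}, we have either $\gamma=0$ and $f'(0)<\lambda_1$, or $\gamma>0$ and $f'(\gamma)<0$. In particular $\mu>m/2$. We keep the notation $g$ and $E$. Below, $C$ and $\delta$ are positive constants which may change from line to line.

As in~\cite{DP}, we first reduce the problem to an exponentially small perturbation of an autonomous equation; for such equations in $\R^N$, see~\cite{FP}. By Proposition~\ref{prop:exp}, there is $\eps\in(0,1)$ such that $|u-\gamma|\leq Ce^{-\mu|x|}$ for $|x|\leq\eps t+3$. By interior estimates, the derivatives of $u$ satisfy the same bound for $t\geq1$ and $|x|\leq\eps t+1$. Let $\chi$ be a smooth cut-off, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. For $t\geq1$, the function $v=\chi(|x|-\eps t)(u-\gamma)$ satisfies
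\begin{equation}\label{veq}
\partial_tv=\Delta v+g(v)+h,\qquad\|h(t)\|\leq Ce^{-(\mu-m/2)\eps t},\qquad|v|+|\nabla v|\leq Ce^{-\mu|x|}.
\end{equation}
Its orbit is relatively compact in $H^1\cap L^\infty$. Its limit set is $\mathcal K=\omega(u)-\gamma$, which does not contain $0$.

\subsection{Convergence of the centre}

\begin{Prop}\label{prop:centre}
The elements of $\mathcal K$ have a common centre $\xi$. Moreover $\|v(t)-\bar v(t)\|\leq Ce^{-\delta t}$, where $\bar v$ is the average of $v$ over the spheres centred at $\xi$.
\end{Prop}

\begin{proof}
Fix a pencil and $|s|\leq R_0+1$. All constants will be independent of these choices. The function $w_s=v\circ\iota_s-v$ vanishes on $P_s$ and solves
\begin{equation}\label{weq}
\partial_tw_s=\Delta w_s+c\,w_s+h\circ\iota_s-h,\qquad c=\int_0^1g'(v+\theta w_s)\,d\theta.
\end{equation}
Let $A_s(t)$ and $A^-_s(t)$ be the squared $L^2(H_s)$ norms of the positive part $w_s^+$ and the negative part $w_s^-$. The key point is that they cannot both be large.

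\begin{claim}\label{cl5}
We have $A_s(t)A^-_s(t)\leq Ce^{-\delta t}$.
\end{claim}

Let $\nu_1\leq\nu_2$ be the first two min-max values of the form $Q(w)=\int|\nabla w|^2-cw^2$ on $H^1_0(H_s)$. Consider first the potential $c$ obtained by replacing $v$ with some $\varphi\in\mathcal K$. It tends to $g'(0)$ at infinity, so the essential spectrum of $-\Delta-c$ lies in $[\lambda_1-g'(0),+\infty)\subset(0,+\infty)$.

This operator has a positive null function in $H^1_0(H_s)$. If the centre of $\varphi$ is not on $P_s$, it is $|\varphi\circ\iota_s-\varphi|$. If the centre is on $P_s$, then by \eqref{peq} it is $-\varphi'(r)\cos\vartheta$, where $r$ is the distance to the centre and $\vartheta$ is the angle there with the inner normal to $H_s$. Hence $0$ is the lowest eigenvalue and is simple, that is, $\nu_1=0<\nu_2$.

The $\nu_i$ are invariant under isometries and continuous with respect to $c\in L^\infty$. Since $\varphi$, $s$ and the pencil range over compact sets, the actual potential in \eqref{weq} satisfies $\nu_1+\nu_2\geq\delta$ for all large $t$.

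The functions $w_s^\pm$ are orthogonal both in $L^2$ and for $Q$. If neither vanishes, one of their Rayleigh quotients is therefore at least $\nu_2$, and the other is at least $\nu_1$. Multiplying \eqref{weq} by $w_s^\pm$, we get
$$\frac{d}{dt}(A_sA_s^-)\leq-2\big(Q(w_s^+)A_s^-+Q(w_s^-)A_s\big)+C\|h\|\leq-2\delta A_sA_s^-+C\|h\|.$$
The claim follows from \eqref{veq}.

The centres of the elements of $\mathcal K$ lie in $B_{R_0}$. So, for large $t$, the difference $A_s-A_s^-$ is positive at $s=R_0+1$ and negative at $s=-R_0-1$. It vanishes at some $s(t)$, and Claim~\ref{cl5} gives $\|w_{s(t)}(t)\|\leq Ce^{-\delta t}$. By \eqref{weq} and Gronwall's lemma,
$$\|w_{s(t)}(t')\|+\|w_{s(t')}(t')\|\leq Ce^{-\delta t}\quad\mbox{for }t\leq t'\leq t+1.$$
Composing the two reflections, we obtain a translation $\tau$ of length $d=2|s(t')-s(t)|$ such that $\|v(t')\circ\tau-v(t')\|\leq Ce^{-\delta t}$.

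On the other hand, by \eqref{veq} and since $0\notin\mathcal K$, there are $D,c_0>0$ such that, for large $t'$, any translation of length at least $D$ moves $v(t')$ by at least $c_0$ in $L^2$. If $d>0$, we iterate $\tau$ exactly $\lceil D/d\rceil$ times and find $c_0\leq C\lceil D/d\rceil e^{-\delta t}$. Hence $d\leq Ce^{-\delta t}$, and $s(t)$ converges exponentially to some $s_\infty$.

A translation $\tau$ of length $d\leq1$ along a geodesic through $o$ moves $x$ along a path of length at most $de^{|x|}$. By \eqref{veq}, $|v\circ\tau-v|\leq Cd^{\theta}e^{-(\mu-\theta)|x|}$ for any $\theta\in(0,1)$. Taking $\theta<\mu-m/2$, we conclude that
\begin{equation}\label{sym}
\|v(t)\circ\iota_{s_\infty}-v(t)\|\leq Ce^{-\delta t}.
\end{equation}

In each pencil, the centres of all the elements of $\mathcal K$ thus lie on the single leaf $P_{s_\infty}$. Given two distinct points, some hyperplane contains one and not the other. So there is only one centre $\xi$, and \eqref{sym} holds for the reflection in every hyperplane through $\xi$. Each isometry fixing $\xi$ is a product of at most $n$ such reflections, and we conclude by averaging over these isometries.
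\end{proof}

\subsection{Convergence of the profile}

By Proposition~\ref{prop:centre}, the radial function $\bar v$ has the same limit set $\mathcal K$ and satisfies
$$\partial_t\bar v=\Delta\bar v+g(\bar v)+\bar h,\qquad\|\bar h(t)\|\leq Ce^{-\delta t}.$$
We now fix this $\delta$. The idea, familiar from~\cite{HR,BJP}, is that a nontrivial limit set would contain a continuum of steady states, along which the solution cannot travel. We implement it through a \L ojasiewicz type inequality.

Let $N(t)=\|\Delta\bar v+g(\bar v)\|$. Then $\frac{d}{dt}E(\bar v)\leq-\frac12N^2+\frac12\|\bar h\|^2$. For large $C_1$, the bounded function $E(\bar v)+C_1e^{-2\delta t}$ thus decreases to a limit $E_\infty$, which is the energy of every element of $\mathcal K$. More precisely,
$$J:=E(\bar v)+C_1e^{-2\delta t}-E_\infty\quad\mbox{satisfies}\quad J>0,\quad J\to0,\quad J'\leq-\frac12\big(N^2+e^{-2\delta t}\big).$$

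Fix $\rho$ so large that $g'\leq(\lambda_1+g'(0))/2$ on an interval containing all values taken for $r\geq\rho$ by $\bar v$ and by the elements of $\mathcal K$. Here $r$ is the distance to $\xi$. By Lemma~\ref{lem:match}, distinct elements of $\mathcal K$ take distinct values at $r=\rho$.

Assume that $\mathcal K$ is not a singleton. Then $\ell(t)=\bar v(t,\rho)$ has a lower limit $\ell_-$ strictly less than its upper limit $\ell_+$. By continuity, every number in $[\ell_-,\ell_+]$ is the value at $\rho$ of some element of $\mathcal K$.

At any time such that $\ell(t)\in[\ell_-,\ell_+]$, choose $\varphi\in\mathcal K$ with $\varphi(\rho)=\ell(t)$. Lemma~\ref{lem:match} gives $\|\bar v-\varphi\|_{H^1}\leq CN$. As $\varphi$ is a critical point of $E$, it follows that $E(\bar v)-E_\infty\leq CN^2$. At those times, therefore,
$$-\frac{d}{dt}\sqrt J\geq\frac1C\big(N+e^{-\delta t}\big)\geq\frac1C\|\partial_t\bar v\|.$$

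Take $\ell_-<\ell_1<\ell_2<\ell_+$. There are intervals $[t_k,t_k']$, with $t_k\to+\infty$, on which $\ell$ passes from $\ell_1$ to $\ell_2$ while staying in $[\ell_1,\ell_2]$. Integrating the last inequality, we get
$$\|\bar v(t_k')-\bar v(t_k)\|\leq C\sqrt{J(t_k)}\to0.$$
Along a subsequence, $\bar v(t_k)$ and $\bar v(t'_k)$ then converge to the same element of $\mathcal K$, whose value at $\rho$ is both $\ell_1$ and $\ell_2$. This contradiction shows that $\mathcal K$ is a singleton. When $\gamma=0$ the convergence is uniform by \eqref{exp1}. Theorem~\ref{th:conv} is proved.\qed

\appendix
\section{Comparison and coercivity lemmas}\label{app}

\subsection{Supersolutions and a maximum principle}

Let $\gamma\in\Gamma$. By Proposition~\ref{prop:finite} and part $(2)$ of Hypotheses~\ref{hyp}, there are $K>0$ and $\alpha\in(0,1]$ such that
\begin{equation}\label{holder}
f'(s)\leq\lambda_1+K(s-\gamma)^\alpha\quad\mbox{for all }s\geq\gamma.
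\end{equation}
The first two lemmas adapt to $\Hn$ the supersolutions and the maximum principle for fast decaying functions of~\cite{BG}. Set
$$\Psi(r)=\frac{r+1}{r+2}\,e^{-mr/2},\qquad\Phi(r)=\sqrt{r+2}\;e^{-mr/2}.$$
A direct computation shows that each $W\in\{\Psi,\Phi\}$ is nonincreasing on $[0,+\infty)$ and satisfies
\begin{equation}\label{Wineq}
W''+mW'\leq-\Big(\lambda_1+\frac{1}{4(r+2)^3}\Big)W.
\end{equation}

\begin{Lemma}\label{lem:super}
For small $\eps>0$, any $R\geq0$ and $W\in\{\Psi,\Phi\}$, the function $\gamma+\eps W(|x|-R)$ is a supersolution of \eqref{eq} in $\{|x|>R\}$. When $R=0$, it is a supersolution in $\Hn$.
\end{Lemma}

\begin{proof}
For small $\eps$ we have $K(\eps W(r))^\alpha\leq\frac14(r+2)^{-3}$ for all $r\geq0$. The first statement then follows from \eqref{holder}, \eqref{Wineq} and $W'\leq0$. When $R=0$ the function is Lipschitz and $n\geq2$, so the origin does not contribute to its weak Laplacian.
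\end{proof}

\begin{Lemma}\label{lem:mp}
Let $\varphi$ be a ground state based on $\gamma$. There is $R>0$ with the following property. If $\Omega\subset\{|x|>R\}$ is open, and $\tilde\varphi\geq\gamma$ is a steady state such that $\tilde\varphi\geq\varphi$ on $\partial\Omega$, then $\tilde\varphi\geq\varphi$ in $\Omega$.
\end{Lemma}

\begin{proof}
Choose $R$ so that $K(\varphi-\gamma)^\alpha<\frac14(|x|+2)^{-3}$ for $|x|>R$. Let $z=\varphi-\tilde\varphi$, so that $z\leq\varphi-\gamma=o(\Phi(|x|))$. If $z$ is positive somewhere in $\Omega$, then $z/\Phi(|x|)$ has a positive maximum at an interior point. At this point \eqref{Wineq} gives
$$-\Delta z\geq\Big(\lambda_1+\frac1{4(|x|+2)^3}\Big)z.$$
But $-\Delta z=f(\varphi)-f(\tilde\varphi)\leq(\lambda_1+K(\varphi-\gamma)^\alpha)z$ there, by \eqref{holder}. This is a contradiction.
\end{proof}

\subsection{A coercivity estimate for radial functions}

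\begin{Lemma}\label{lem:match}
Let $\rho,\kappa>0$, and let $c$ be a radial function with $|c|\leq L$ everywhere and $c\leq\lambda_1-\kappa$ for $r>\rho$. Every radial $z\in C^2\cap H^1$ with $\Delta z\in L^2$ satisfies
$$\|z\|_{H^1}\leq C\big(|z(\rho)|+\|\Delta z+cz\|\big),$$
where $C$ depends only on $n$, $L$, $\rho$ and $\kappa$.
\end{Lemma}

\begin{proof}
Subtracting $z(\rho)$ times a fixed radial cut-off, we may assume that $z(\rho)=0$. Let $q=\Delta z+cz$. Multiply by $z$ and integrate over $\{r>\rho\}$. The Poincar\'e inequality gives $\|z\|_{H^1(\{r>\rho\})}\leq C\|q\|$. In particular $|z|+|z'|\leq C\|q\|$ at some point of $[\rho,\rho+1]$.

Fix $r_0<\rho$ so small that the first Dirichlet eigenvalue of the ball of radius $r_0$ exceeds $L+1$. Gronwall's lemma, applied to $z''+m\coth r\,z'+cz=q$, gives $|z|+|z'|\leq C\|q\|$ on $[r_0,\rho]$. Finally, $Z=z-z(r_0)$ vanishes on the boundary of that ball and solves $\Delta Z+cZ=q-cz(r_0)$. Multiplying by $Z$ gives the required bound in the ball.
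\end{proof}

\end{document}
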